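# A short proof of the Dolgushev–Etingof theorem on quantized symplectic orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolgushev and Etingof proved that the Hochschild cohomology of a quantized affine symplectic orbifold $X/G$ is additively its Chen–Ruan cohomology. We give a self-contained proof whose only local computation is the Koszul complex of a commutative ring. It uses no Fedosov resolution, Weyl algebra homology, formality theorem, rigidity theorem for cyclic homology, or dualizing bimodule.

## 1. Introduction

### The theorem

Let $X$ be a smooth connected affine variety over $\mathbb C$, of dimension $2n$, with an algebraic symplectic form $\omega$. Let a finite group $G$ act faithfully on $X$, preserving $\omega$. Put $\mathcal O=\mathcal O(X)$.

Let $A_+=(\mathcal O[[\hbar]],\star)$ be a $G$-invariant quantization. Thus $\star$ is a $G$-invariant, associative, $\mathbb C[[\hbar]]$-bilinear product with unit $1$, and for $a,a'\in\mathcal O$,
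$$a\star a'=aa'+O(\hbar),\qquad a\star a'-a'\star a=\hbar\{a,a'\}+O(\hbar^2).$$
Put $K=\mathbb C((\hbar))$ and $A=A_+[\hbar^{-1}]$. As in [DE], Hochschild complexes over $\mathbb C[[\hbar]]$ and $K$ are formed with $\hbar$-adically completed tensor products, so cochains are continuous.

The Chen–Ruan cohomology is
$$H^i_{CR}(X/G)=\Big(\bigoplus_{g\in G}\ \bigoplus_{Y\in\pi_0(X^g)}H_{dR}^{\,i-\operatorname{codim}Y}(Y)\Big)^G .$$
By Grothendieck's theorem [Gr], the algebraic de Rham cohomology of a smooth affine complex variety equals its singular cohomology. In particular, these spaces are finite-dimensional.

**Theorem** ([DE, Theorem 1]). *There is an isomorphism of graded $K$-vector spaces*
$$HH^\bullet(A^G)\cong H^\bullet_{CR}(X/G)\otimes_{\mathbb C}K .$$

### Earlier proofs

The theorem is the additive part of a conjecture of Ginzburg and Kaledin [GK]. The case of Weyl algebras is due to Alev, Farinati, Lambre and Solotar [AFLS], and that of symmetric powers to Etingof and Oblomkov [EO].

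Dolgushev and Etingof identify $\star$ equivariantly with a Fedosov product. They resolve the twisted Hochschild chains by bundles of Weyl algebra chains, apply [AFLS] in the fibres, and construct a flat fibrewise cycle. They then trivialize the dualizing bimodule of $A$ equivariantly and apply Van den Bergh duality. They also note a second route, through Tang's thesis, which uses the formality theorem for chains.

In the $C^\infty$ setting, Pflaum, Posthuma, Tang and Tseng [PPTT] compute the cohomology and study its product, again with a Fedosov-type resolution. Neumaier, Pflaum, Posthuma and Tang [NPPT, §§4–5] compute the *homology* of the quantized convolution algebra by a dimension count. Their upper bound comes from a computation of noncommutative Poisson homology. Their lower bound comes from the rigidity of periodic cyclic homology [Ge, NT].

The simplest route to the theorem that I can assemble from the literature is to transfer that count to the algebraic setting and then add the duality and Morita arguments of [DE].

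### What is new

The theorem is known, and the idea of a two-sided dimension count is taken from [NPPT]. The contribution here is to remove the three substantial inputs of that route. Each is replaced by a short argument from one classical Koszul computation, Lemma 2.

| Earlier input | Replacement |
|---|---|
| Noncommutative Poisson homology of the crossed product | The boundary of an antisymmetrized tensor of $g$-invariant functions (§3) |
| Rigidity of periodic cyclic homology, proved by noncommutative Cartan calculus | The ordinary Poincaré lemma on $X^g\times\mathbb A^1$, with $\hbar$ as the coordinate on $\mathbb A^1$ (§4) |
| Van den Bergh duality for the quantum algebra and the trivialization of its dualizing bimodule | Cap product with a lift of $\omega^n$, which the dimension count itself supplies (§5) |

The individual devices have precedents, which are credited where they occur. Besides Grothendieck's theorem, we assume only basic homological algebra, the formal identities for Hochschild and Connes operators recalled below, and finite-dimensional representations of $\mathfrak{sl}_2$. No result of [DE] or [NPPT] is used. Like the theorem, the proof concerns the additive structure only.

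## 2. Preliminaries

### Successive approximation

**Lemma 1.** *Let $V=\prod_{w\ge0}V_w$ carry an operator $D=D_r+D_{r+1}+\cdots$ with $D^2=0$, where $r\in\mathbb Z$ and $D_j$ maps $V_w$ to $V_{w+j}$. Let $v=v_p+v_{p+1}+\cdots$ be a $D$-cycle.*

*(a) We have $D_rv_p=0$. If $v_p=D_ru$ with $u\in V_{p-r}$, then $v-Du\in\prod_{w>p}V_w$.*

*(b) If $D_r$ is exact at $V_w$ for all $w\ge p$, then $v=Du$ for some $u\in\prod_{w\ge p-r}V_w$.*

*Proof.* For (a), compare lowest terms. For (b), apply (a) repeatedly and add up the corrections. ∎

If $V$ has an additional homological grading, exactness is needed only in the degree of $v$.

### Hochschild complexes

For an algebra $R$ and a bimodule $M$, write $C_k(R,M)=M\otimes R^{\otimes k}$ and $C^k(R,M)=\operatorname{Hom}(R^{\otimes k},M)$, with the usual differentials $b$ and $\partial$. The antisymmetrization
$$\varepsilon(m;a_1,\dots,a_k)=\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,(m,a_{\sigma1},\dots,a_{\sigma k})$$
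satisfies [Lo, §1.3]
$$
\begin{aligned}
b\,\varepsilon(m;a_1,\dots,a_k)={}&\sum_i(-1)^{i+1}\varepsilon([m,a_i];\dots\widehat{a_i}\dots)\\
&+\sum_{i<j}(-1)^{i+j}\varepsilon(m;[a_i,a_j],\dots\widehat{a_i}\dots\widehat{a_j}\dots).
\end{aligned}\tag{1}
$$
The cap product of $f\in C^k(R,M)$ with a chain in $C_N(R,R)$ is
$$f\cap(a_0,\dots,a_N)=(a_0f(a_1,\dots,a_k),a_{k+1},\dots,a_N),$$
and is zero if $k>N$. Expanding the differentials gives
$$f\cap bz=\partial f\cap z+(-1)^k\,b(f\cap z).\tag{2}$$

If $G$ acts on $R$, let $R[G]=\bigoplus_g gR$ be the crossed product, with $ga=g(a)g$. The group acts on it by conjugation, and hence acts on chains and cochains. Taking $G$-invariants is exact.

### The Koszul computation

The next lemma is classical. Part (a) is the twisted Hochschild–Kostant–Rosenberg theorem; compare [HKR, BN].

**Lemma 2.** *Let $Z$ be a smooth connected affine variety of dimension $N$, and let $R=\mathcal O(Z)$.*

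*(a) If $g$ is an automorphism of finite order, then $Z^g$ is smooth, and*
$$\mu(ga_0,a_1,\dots,a_k)=\tfrac1{k!}\,a_0\,da_1\cdots da_k\big|_{Z^g}$$
*defines a surjective quasi-isomorphism $(C_\bullet(R,gR),b)\to(\Omega^\bullet(Z^g),0)$.*

*(b) If $z\in C_N(R,R)$ is a cycle and $\mu(z)$ vanishes nowhere, then $\cap\, z:HH^k(R,M)\to HH_{N-k}(R,M)$ is bijective for every bimodule $M$.*

*Proof.* The map $\mu$ is clearly surjective, and $\mu b=0$ by the Leibniz rule.

The Hochschild groups are Tor and Ext groups of the finitely generated module $R$ over the Noetherian ring $R\otimes R$. So they commute with localization, and the left and right actions of $R$ on them agree. The maps in the lemma are $R$-linear, so we may check bijectivity at each closed point $y\in Z$.

Choose local coordinates $x_1,\dots,x_N\in R$ vanishing at $y$, and let $U$ be their span. At $(y,y)$, the elements $x_i\otimes1-1\otimes x_i$ form a regular sequence generating the ideal of the diagonal. Their Koszul complex therefore resolves $R$ there, and antisymmetrization maps it to the bar resolution. Consequently the maps
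$$\varepsilon:M\otimes\Lambda^\bullet U\to C_\bullet(R,M),\qquad 
\varepsilon^*:C^\bullet(R,M)\to\operatorname{Hom}(\Lambda^\bullet U,M)$$
induce isomorphisms on (co)homology at $y$. The small complexes here are the Koszul complexes of the commuting operators $[\,\cdot\,,x_i]$ on $M$.

(a) The homology is killed by all $a-g(a)$, so we may assume $y\in Z^g$. Choose the coordinates to be eigenvectors, $g^{-1}(x_i)=\lambda_ix_i$. On $gR$, the operator $[\,\cdot\,,x_i]$ is right multiplication by $(1-\lambda_i)x_i$. We obtain the Koszul complex of the regular sequence $(x_i)_{\lambda_i\ne1}$, tensored with the exterior algebra on the remaining coordinates.

Its zeroth homology is the ring $R/(a-g(a):a\in R)$ of the fixed scheme, localized at $y$. Hence $(x_i)_{\lambda_i\ne1}$ cuts out $Z^g$ near $y$, and $Z^g$ is smooth with coordinates $(x_i)_{\lambda_i=1}$. The full homology is $\mathcal O_{Z^g,y}\otimes\Lambda(x_i:\lambda_i=1)$. The map $\mu\varepsilon$ sends $a\otimes x_{i_1}\wedge\dots\wedge x_{i_k}$ to $a\,dx_{i_1}\cdots dx_{i_k}$, so it is bijective on homology.

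(b) Put $z'=\varepsilon(1;x_1,\dots,x_N)$. Grouping permutations by their first $k$ values gives
$$f\cap z'=\sum_{|I|=k}\operatorname{sgn}(I,I^c)\,\varepsilon\big((\varepsilon^*f)(x_I);x_{I^c}\big).$$
Thus $\cap\,z'$ is the composite of $\varepsilon^*$, the self-duality of the Koszul complex, and $\varepsilon$. It therefore induces an isomorphism at $y$. By (a) with $g=1$, the cycle $z'$ is homologous to $uz$ for some $u\in R$ with $u(y)\ne0$. So $\cap\,z$ also induces an isomorphism at $y$. ∎

### Notation for the dimension count

For a $G$-algebra $R$, put $C_k(R)=C_k(R,R[G])^G$. Then
$$C_k(A_+)=C_k(\mathcal O)[[\hbar]],\qquad b=b_0+\hbar b_1+\cdots .$$
Let $\mathcal H_k$ be the homology of this complex. The *rank* of a $\mathbb C[[\hbar]]$-module $M$ means $\dim_KM[\hbar^{-1}]$.

By Lemma 2(a), $\mu$ identifies the homology of $(C_\bullet(\mathcal O),b_0)$ with
$$\Omega^\bullet:=\Big(\bigoplus_g\Omega^\bullet(X^g)\Big)^G.$$
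In particular, Lemma 1(b), applied to the powers of $\hbar$, gives
$$\mathcal H_k=0\qquad(k>2n).\tag{3}$$
Put $\beta=\dim H^\bullet(\Omega,d)=\sum_i\dim H^i_{CR}(X/G)$.

## 3. The upper bound

Since $b_0b_1+b_1b_0=0$, the operator $b_1$ induces a map $\delta:\Omega^k\to\Omega^{k-1}$. For trivial $G$, the following lemma is Brylinski's [Br]. For the $\mathfrak{sl}_2$ argument, compare [Ma].

**Lemma 3.** *We have $\delta^2=0$, and $P_k:=H_k(\Omega,\delta)$ is isomorphic to $H_{CR}^{2n-k}(X/G)$. The form $\omega^n$, placed in the summand $g=1$, is a $\delta$-cycle.*

*Proof.* We compute $\delta$ on $\Omega^\bullet(X^g)$ before taking invariants.

At a point $y\in X^g$, the space $T_yX^g=(T_yX)^g$ is $\omega$-orthogonal to the other eigenspaces of $g$. Hence $X^g$ is symplectic. The Hamiltonian vector field of a $g$-invariant function is $g$-invariant, and so is tangent to $X^g$. It follows that restriction $\mathcal O^g\to\mathcal O(X^g)$ preserves Poisson brackets. This restriction is surjective, by averaging over $\langle g\rangle$.

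It therefore suffices to compute $b_1$ on the $b_0$-cycles $\varepsilon(ga_0;a_1,\dots,a_k)$ with all $a_i\in\mathcal O^g$. These $a_i$ commute with $g$. Taking the coefficient of $\hbar$ in (1) gives, on $X^g$,
$$
\begin{aligned}
\delta(a_0\,da_1\cdots da_k)={}&\sum_i(-1)^{i+1}\{a_0,a_i\}\,da_1\cdots\widehat{da_i}\cdots da_k\\
&+\sum_{i<j}(-1)^{i+j}a_0\,d\{a_i,a_j\}\,da_1\cdots\widehat{da_i}\cdots\widehat{da_j}\cdots da_k.
\end{aligned}
$$
That is, $\delta=[\iota,d]$, where $\iota$ is contraction with the Poisson bivector, normalized by $\iota(da\,da')=\{a,a'\}$.

Let $Y$ be a component of $X^g$ of dimension $2m$, and let $L$ be multiplication by $\omega|_Y$. With the sign convention $\iota(\omega|_Y)=m$, a pointwise check in a symplectic basis gives $[L,\iota]=k-m$ on $k$-forms. So the nilpotent operators $L$ and $\iota$ generate an action of $\mathfrak{sl}_2$. Its Weyl element $W=e^Le^{-\iota}e^L$ maps $\Omega^k(Y)$ bijectively to $\Omega^{2m-k}(Y)$.

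Since $[L,d]=0$, the operator $d$ is a highest weight vector of weight $1$ for the adjoint action. Hence $[\iota,\delta]=0$, $[L,\delta]=d$, and
$$WdW^{-1}=-\delta.$$
Thus $\delta^2=0$ and $H_k(\Omega^\bullet(Y),\delta)\cong H_{dR}^{2m-k}(Y)$, where $2m-k=(2n-k)-\operatorname{codim}Y$. These isomorphisms are natural for symplectomorphisms, so we may sum over $(g,Y)$ and take invariants.

Finally, on $X$ the form $\omega^n$ is a constant multiple of $W(1)$, so $\delta\omega^n=0$. ∎

If $z=z_0+\hbar z_1+\cdots\in C_k(A_+)$ is a cycle, then $b_0z_0=0$ and $b_1z_0=-b_0z_1$. So $z$ determines a class $\rho_k(z)=[\mu z_0]\in P_k$.

**Proposition 4.** $\operatorname{rank}\mathcal H_k\le\dim\operatorname{im}\rho_k$.

*Proof.* Suppose first that $\rho_k(z)=0$. Then $z_0=b_1u_0+b_0u_1$ for some $u_0,u_1$ with $b_0u_0=0$. Hence $z=\hbar^{-1}b(u_0+\hbar u_1)+\hbar z'$ for a cycle $z'\in C_k(A_+)$.

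Now choose cycles $\zeta_1,\dots,\zeta_r$ whose images form a basis of $\operatorname{im}\rho_k$. By the first paragraph, every cycle can be written as
$$z=\sum_i c_i\zeta_i+\hbar^{-1}bu+\hbar z',$$
with $c_i\in\mathbb C$, $u\in C_{k+1}(A_+)$, and $z'$ a cycle. Repeat with $z'$ and sum the resulting power series. This gives $z=\sum_i c_i(\hbar)\zeta_i+\hbar^{-1}b\tilde u$ with $\tilde u\in C_{k+1}(A_+)$. So the $\zeta_i$ span $\mathcal H_k[\hbar^{-1}]$. ∎

## 4. The lower bound

We use Connes' operator in its twisted form [GJ]. On $C_k(R,R[G])$, put
$$t(ga_0,a_1,\dots,a_k)=(-1)^k(a_kg,a_0,\dots,a_{k-1}),\qquad s(ga_0,a_1,\dots,a_k)=(g,a_0,\dots,a_k).$$
These operators commute with $G$ and satisfy the usual relations with the face maps. On the summand indexed by $g$, the operator $t^{k+1}$ is the action of $g^{-1}$. Hence $t^{k+1}=1$ on the invariants $C_k(R)$. As for any cyclic module [Lo, §§2.1, 2.5], the operator
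$$B=(1-t)\,s\,(1+t+\dots+t^k):C_k(R)\to C_{k+1}(R)$$
satisfies $(b+B)^2=0$. Define
$$\widehat C(R)=\prod_kC_k(R),\qquad D=b+B,\qquad HP(R)=\ker D/\operatorname{im}D.$$

Let $R=\mathcal O(Z)$ for a smooth connected affine $G$-variety $Z$. Then $\mu st=\mu s$, and $\mu ts=0$ because $d1=0$. Therefore $\mu B=d\mu$. The kernel of $\mu$ is $b$-acyclic by Lemma 2(a). So it is $D$-acyclic, by Lemma 1(b) with the chain degree as weight and $r=-1$. Thus
$$\mu:\ (\widehat C(R),D)\longrightarrow\Big(\big(\textstyle\bigoplus_g\Omega^\bullet(Z^g)\big)^G,\ d\Big)\quad\text{is a quasi-isomorphism.}\tag{4}$$
If $R$ has a $G$-invariant grading, the same argument applies to each homogeneous part. Taking $Z=X$ gives $\dim HP(\mathcal O)=\beta$.

The next lemma is the key step. Its filtration argument is Goodwillie's [Go]. The point is that here the associated graded algebra is the coordinate ring of a smooth variety, so (4) applies to it.

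**Lemma 5.** *Reduction modulo $\hbar$ maps $HP(A_+)$ onto $HP(\mathcal O)$.*

*Proof.* Regard $A_+$ as an algebra over $\mathbb C$ rather than over $\mathbb C[[\hbar]]$. Each tensor factor then has its own copy $\hbar_i$ of $\hbar$, and $D=b+B$ does not lower the total degree in these variables. Completing with respect to that degree gives a complex
$$V=\prod_k C_k(\mathcal O)[[\hbar_0,\dots,\hbar_k]]=\prod_{w\ge0}V_w,\qquad D=D_0+D_1+\cdots,$$
where $V_w$ is the part of total degree $w$. Note that $V_0=\widehat C(\mathcal O)$. Setting every $\hbar_i$ equal to $\hbar$ is a map of complexes $V\to\widehat C(A_+)$.

The operator $D_0$ is obtained by discarding all the corrections in $\star$. It is therefore $b+B$ for the commutative $\mathbb C$-algebra
$$\mathcal O[\hbar]=\mathcal O(X\times\mathbb A^1),$$
where $G$ acts trivially on $\mathbb A^1$. By (4), $(V_w,D_0)$ is quasi-isomorphic to the weight $w$ part of the invariant de Rham complex of $\coprod_gX^g\times\mathbb A^1$. Here $\hbar$ and $d\hbar$ have weight $1$.

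On that part, Cartan's formula for the vector field $\hbar\partial_\hbar$ reads
$$d\,i_{\hbar\partial_\hbar}+i_{\hbar\partial_\hbar}\,d=w.$$
Hence $(V_w,D_0)$ is acyclic for $w>0$.

Let $v\in V_0$ be a $D_0$-cycle. Then $Dv$ is a $D$-cycle in $\prod_{w>0}V_w$. By Lemma 1(b), $Dv=Du$ for some $u\in\prod_{w>0}V_w$. The image of $v-u$ in $\widehat C(A_+)$ is a cycle that reduces to $v$. ∎

**Proposition 6.** $\beta\le\sum_k\operatorname{rank}\mathcal H_k$.

*Proof.* Consider the exact homology sequence of
$$0\to\widehat C(A_+)\xrightarrow{\ \hbar\ }\widehat C(A_+)\to\widehat C(\mathcal O)\to0.$$
By Lemma 5 its connecting map vanishes, so $\hbar$ is injective on $HP(A_+)$. Lift a basis of $HP(\mathcal O)$ to $HP(A_+)$. The lifts are linearly independent over $\mathbb C[[\hbar]]$: a nontrivial relation could be divided by $\hbar$ until some coefficient was a unit, and then reduced modulo $\hbar$. Hence $\operatorname{rank}HP(A_+)\ge\beta$.

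Let $F^p\subset HP(A_+)$ consist of the classes of cycles in $\prod_{k\ge p}C_k(A_+)$. Apply Lemma 1 with the chain degree as weight. By part (a), the degree $p$ component of such a cycle defines a class in $\mathcal H_p$, and if that class vanishes, the cycle represents an element of $F^{p+1}$. So $F^p/F^{p+1}$ is a subquotient of $\mathcal H_p$. By part (b) and (3), $F^{2n+1}=0$. Therefore $\operatorname{rank}HP(A_+)\le\sum_p\operatorname{rank}\mathcal H_p$. ∎

## 5. From homology to cohomology

Propositions 6 and 4 and Lemma 3 give
$$\beta\ \le\ \sum_k\operatorname{rank}\mathcal H_k\ \le\ \sum_k\dim\operatorname{im}\rho_k\ \le\ \sum_k\dim P_k\ =\ \beta.$$
The second and third inequalities hold term by term, and $\beta$ is finite. So for every $k$,
$$\operatorname{rank}\mathcal H_k=\dim H_{CR}^{2n-k}(X/G),\qquad\text{and $\rho_k$ is surjective.}\tag{5}$$

The surjectivity now yields duality. For the general relation between duality, fundamental classes and deformations, see [La, TV].

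**Proposition 7.** $\dim_K HH^i(A,A[G])^G=\dim_{\mathbb C} H^i_{CR}(X/G)$.

*Proof.* Since $\Omega^{2n+1}=0$, the space $P_{2n}$ is a subspace of $\Omega^{2n}$. By Lemma 3 it contains $\omega^n$. By (5), there is a cycle $z\in C_{2n}(A_+)$ with $\mu(z_0)=\omega^n$. Keeping only its component at $g=1$, we may take $z$ to be a $G$-invariant cycle in $C_{2n}(A_+,A_+)$.

By (2), the $G$-equivariant map
$$\cap\,z:\ C^\bullet(A_+,A_+[G])\longrightarrow C_{2n-\bullet}(A_+,A_+[G])$$
is a chain map, after adjusting signs in each degree. Its source is $C^\bullet(\mathcal O,\mathcal O[G])[[\hbar]]$ and its target is $C_{2n-\bullet}(\mathcal O,\mathcal O[G])[[\hbar]]$. Modulo $\hbar$, it is a quasi-isomorphism by Lemma 2(b). Lemma 1(b), applied to its cone, shows that it is a quasi-isomorphism.

Inverting $\hbar$ and taking invariants gives $HH^i(A,A[G])^G\cong\mathcal H_{2n-i}[\hbar^{-1}]$. Now apply (5). ∎

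## 6. Passing to the invariant algebra

This step is standard Morita theory; compare [Mo, EO, DE]. We include the proofs for completeness.

Put $E=A[G]$, $e=|G|^{-1}\sum_g g$ and $S=eEe$. The map $a\mapsto ae$ identifies $A^G$ with $S$.

**Lemma 8.** *The algebra $E$ is simple.*

*Proof.* First let $I$ be a nonzero ideal of $A$. The image $I_0$ of $I\cap A_+$ in $\mathcal O$ is a nonzero ideal. It is a Poisson ideal, because $I\cap A_+$ is stable under $\hbar^{-1}[a,\cdot\,]$ for $a\in A_+$.

Hamiltonian vector fields span every tangent space. So if a nonzero function in $I_0$ vanishes at a point, some bracket with it vanishes there to lower order. Hence $I_0$ has no common zero, and $I_0=\mathcal O$. Thus $I$ contains a unit $1+O(\hbar)$, and $A$ is simple.

Now let $J$ be a nonzero ideal of $E$. Choose a nonzero $x=\sum_g a_gg\in J$ with the fewest nonzero terms. Multiplying by a group element, we may assume $a_1\ne0$. Since $A$ is simple, we may replace $x$ by an element of $AxA$ with $a_1=1$.

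For $a\in\mathcal O$, the commutator $[a,x]\in J$ has fewer terms than $x$, so it is zero. That is, $a\star a_g=a_g\star g(a)$. If $a_g\ne0$, comparing leading coefficients in the domain $\mathcal O$ gives $g(a)=a$ for all $a$. Faithfulness then forces $g=1$. So $x=1$. ∎

**Lemma 9.** $HH^\bullet(A^G)\cong HH^\bullet(A,E)^G$.

*Proof.* In this proof, all maps are continuous and all tensor products are completed over $K$. Call a bimodule resolution of an algebra $R$ *admissible* if it has a $K$-linear contraction and its terms are direct summands of bimodules $R\otimes V\otimes R$. By the usual comparison argument, such a resolution is homotopy equivalent to the bar resolution, so it computes $HH^\bullet(R)$.

Let $Q_k=A\otimes A^{\otimes k}\otimes E$ be the bar resolution of the left $A$-module $E$, with contraction $\xi\mapsto1\otimes\xi$. It becomes a complex of $E$-bimodules under
$$g\cdot(a\otimes v\otimes x)=g(a)\otimes g(v)\otimes gx.$$
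The bimodule map $E\otimes A^{\otimes k}\otimes E\to Q_k$, $x'\otimes v\otimes x\mapsto x'\cdot(1\otimes v\otimes x)$, has the bimodule section
$$a\otimes v\otimes x\longmapsto|G|^{-1}\sum_g ag\otimes g^{-1}(v)\otimes g^{-1}x.$$
So $Q$ is admissible. Evaluation on the elements $1\otimes v\otimes1$ gives
$$\operatorname{Hom}_{E\text{-}E}(Q_\bullet,E)=C^\bullet(A,E)^G.$$

By Lemma 8, we can write $1=\sum_{i=1}^rp_ieq_i$ with $p_i,q_i\in E$. The maps $x\mapsto(xp_ie)_i$ and $(s_i)_i\mapsto\sum_i s_iq_i$ exhibit $eE$ as a summand of the left $S$-module $S^r$. Symmetrically, $Ee$ is a summand of the right $S$-module $S^r$. Hence $eQe$ is an admissible resolution of $S$.

Finally, restriction
$$\operatorname{Hom}_{E\text{-}E}(Q_\bullet,E)\longrightarrow\operatorname{Hom}_{S\text{-}S}(eQ_\bullet e,S)$$
is an isomorphism of complexes. Its inverse sends $f$ to the map $\xi\mapsto\sum_{i,j}p_i\,f(eq_i\,\xi\,p_je)\,q_j$, as one checks by inserting $1=\sum_i p_ieq_i$. Taking cohomology proves the lemma. ∎

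**Proof of the Theorem.** By Lemma 9 and Proposition 7, the $K$-vector spaces $HH^i(A^G)$ and $H^i_{CR}(X/G)\otimes_{\mathbb C}K$ have the same finite dimension for every $i$. ∎
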